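\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremold}{Theorem}
\renewcommand{\thetheoremold}{\Alph{theoremold}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\Srel}{S_{\rm rel}}
\newcommand{\SrelL}{S_{{\rm rel},\Lambda}}
\newcommand{\rcp}{\rho_{\rm cp}}
\newcommand{\pcf}{\rho^{(2)}}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\Var}{\operatorname{Var}}
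\newcommand{\scalp}[1]{\langle #1\rangle}

\title{A short proof of the variational principle\\
for the inverse Henderson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse Henderson problem asks for the pair potential of a classical
particle system with given density and pair correlation function. Frommer and
Hanke proved that, in the thermodynamic limit, the relative entropy at fixed
density is a strictly convex function of the potential, and that the solution
of this problem is its only minimizer. Their proof depends on Georgii's
characterization of Gibbs measures and on the Henderson uniqueness theorem.
We give a direct proof that uses neither. It rests on an elementary inequality
for finite Ising models, applied to the superposition of two independent
samples of the system in a bounded box. The result holds for the same
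potentials, hard cores included, and for all admissible densities, and the
Henderson theorem becomes a corollary. For the gas phase we also give a short
derivation of the gradient and the Hessian of the relative entropy, and of the
boundedness of the Hessian in $L^2$.
\end{abstract}

\noindent{\small\textbf{AMS subject classifications.} 82B21, 82B80, 60G55}

\section{Introduction}
\label{Sec:intro}
Coarse-grained models of soft matter replace groups of atoms by single
particles, whose interactions have to be inferred from data. In the simplest
setting one looks for a pair potential which reproduces a prescribed density
and pair correlation function. This is the \emph{inverse Henderson problem},
named after \cite{Hend74}. It is usually solved iteratively, for example by the
inverse Monte Carlo (IMC) method of Lyubartsev and Laaksonen~\cite{LyLa95}.
Shell~\cite{Shel08} observed that the solution minimizes a relative entropy,
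and Murtola, Karttunen, and Vattulainen~\cite{MKV09} noted that this functional
is convex and that IMC is Newton's method for it.

In a bounded box, strict convexity is the equality case of H\"older's
inequality. The difficulty is that the gap in this inequality might be of
smaller order than the volume, and so disappear in the thermodynamic limit.
Frommer and Hanke~\cite{FH22} showed that this does not happen. They deduce it
from two earlier theorems. One is Georgii's variational
principle~\cite{Geo95}, including its hard half: a translation invariant
measure with vanishing specific relative entropy is a Gibbs measure. The other
is the uniqueness theorem of Frommer, Hanke, and Jansen~\cite{FHJ19}, which
combines this principle with a comparison of the equilibrium equations of two
potentials. The corresponding lattice result of Griffiths and
Ruelle~\cite{GR71} also proceeds via equilibrium states. We know of no other
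proof in the continuum.

Here we reverse the order of the argument and estimate the gap directly. Take
two independent samples in a box and condition on their union. The labels which
tell the two samples apart form an Ising model in zero field, and the
difference of any pair energy between the samples is \emph{linear} in these
labels. In the random cluster representation the isolated labels are
independent fair coins, and together they contribute a gap of volume order.
The only nontrivial property of the interaction needed for this is stability.
Once the pressure is known to be strictly convex, the variational principle
follows from Jensen's inequality and a standard boundary estimate.

The tools are classical. Duplicated variables are familiar from correlation
inequalities, cf.~Ginibre~\cite{Gin70}, and the bond representation is that of
Fortuin and Kasteleyn~\cite{FK72} and Edwards and Sokal~\cite{ES88}. The
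closest relative of our argument is Sheffield's cluster
swapping~\cite[Chapter~8]{She05}, which combines the two ideas to prove strict
convexity of the surface tension of random surfaces. Lower bounds of volume
order for \emph{variances} in Gibbs point processes are known for the particle
number, see Ginibre~\cite{Gin67} and Dereudre and Flimmel~\cite{DF24}, and
recently for pair statistics, see Frommer and Hanke~\cite{FH26}. We use none of
these estimates.

Section~\ref{Sec:setting} states the main theorem and the background results
that we quote. The proof occupies Sections~\ref{Sec:convex} and
\ref{Sec:rhofixed}. Section~\ref{Sec:gas}, which is not needed for the main
theorem, recovers the results of \cite{FH22} on the gradient, the Hessian, the
IMC iteration, and the extension to $L^2$. We do not revisit the explicit
kernel and the supplementary mapping properties in
\cite[Theorem~7.1, Lemma~7.2, Theorem~8.1]{FH22}.

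\section{The relative entropy in the thermodynamic limit}
\label{Sec:setting}
The temperature is fixed, and we absorb it into the potentials and the
pressure, so that $\beta=1$. Let $\U_0$ be the set of even measurable functions
$u$ on $\R^d$ which are locally bounded off the origin and satisfy
\begin{equation}\label{eq:potentials}
   u(x)\geq\varphi(|x|)\quad\text{for } 0<|x|<r_0,\qquad
   |u(x)|\leq\psi(|x|)\quad\text{for } |x|\geq r_0 .
\end{equation}
Here $r_0>0$ and the positive decreasing functions $\varphi,\psi$ may depend on
$u$, the function $\psi$ is bounded on $[0,\infty)$, and
\[
   \int_0^{r_0}r^{d-1}\varphi(r)\rmd r=\infty,\qquad
   \int_0^\infty r^{d-1}\psi(r)\rmd r<\infty .
\]
The set $\U$ consists of $\U_0$ and the hard-core potentials, for which
\eqref{eq:potentials} holds with $\varphi=+\infty$. Potentials that agree
almost everywhere are identified. Note that $u(x)\geq-\psi(|x|)$ for all
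$x\neq0$.

For $u\in\U_0$ one may decrease $r_0$ at the price of multiplying $\psi$ by a
constant. It follows that $\U_0$ and $\U$ are convex, a proper convex
combination having the larger of the two hard cores. Since
$\varphi(0+)=\infty$, it also follows that $u+v\in\U$ whenever $v$ is even and
bounded by a multiple of $\psi$.

Let $N(\gamma)$ be the number of points of a finite configuration $\gamma$.
For a configuration $\eta$ disjoint from $\gamma$ we write
\[
   U(\gamma)=\sum_{\{x,y\}\subset\gamma}u(x-y),\qquad
   W(\gamma,\eta)=\sum_{x\in\gamma}\sum_{y\in\eta}u(x-y).
\]
The configurations in a bounded set $\Delta$ carry the reference measure
$\mathrm d\gamma=\sum_{n\geq0}\frac1{n!}\rmd x_1\cdots\mathrm dx_n$. The grand
canonical ensemble in $\Delta$ with chemical potential $\mu$ and boundary
condition $\eta\subset\Delta^c$ is the probability measure
\[
   \Q_\Delta(\mathrm d\gamma\,|\,\eta)
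   =\frac{1}{\Xi_\Delta(\eta)}\,e^{\mu N(\gamma)-U(\gamma)-W(\gamma,\eta)}
    \rmd\gamma .
\]
For $\eta=\emptyset$ we write $\Q_\Delta$ and $\Xi_\Delta=\Xi_\Delta(\mu,u)$,
and we denote the expectation by $\E_\Delta$. Throughout,
$\Lambda=[-\ell,\ell]^d$, and thermodynamic limits are taken as
$\ell\to\infty$. A \emph{$(\mu,u)$-Gibbs measure} is a translation invariant
tempered point process whose conditional law in each $\Delta$, given the
configuration $\eta$ outside, is $\Q_\Delta(\,\cdot\,|\,\eta)$. We use the
following standard facts, see Ruelle~\cite{Ruel69,Ruel70}, in particular
\cite[Corollary~5.3]{Ruel70}.

\begin{theoremold}\label{Thm:Ruelle}
Let $u\in\U$ and $\mu\in\R$.
\begin{enumerate}
\item[\rm(i)] There is $B\geq0$ with $U\geq-BN$ (stability). The pressure
$p(\mu,u)=\lim|\Lambda|^{-1}\log\Xi_\Lambda$ exists in $[0,\infty)$.
\item[\rm(ii)] The $(\mu,u)$-Gibbs measures form a nonempty convex set. Their
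correlation functions, and those of $\Q_\Lambda$, satisfy
$\rho^{(m)}\leq\xi^m$, with $\xi$ independent of $\Lambda$ and locally uniform
in $\mu$.
\item[\rm(iii)] A translation invariant point process with a bound of this form
is a $(\mu,u)$-Gibbs measure if and only if, with $f=e^{-u}-1\in L^1(\R^d)$ and
for all $m\geq0$,
\[
   \rho^{(m+1)}(x_0,\xx_m)=e^{\mu-W(x_0,\xx_m)}\sum_{n\geq0}\frac1{n!}
   \int\prod_{j=1}^nf(x_0-y_j)\,\rho^{(m+n)}(\xx_m,\yy_n)\rmd\yy_n .
\]
\end{enumerate}
\end{theoremold}

The \emph{target} is a translation invariant point process $\P_*$ with density
$\rho_*$ and locally finite second moments. The relative entropy of its
restriction $\P_{*,\Lambda}$ with respect to $\Q_\Lambda$ is
\[
   \SrelL=S(\P_{*,\Lambda})+\log\Xi_\Lambda-\mu\rho_*|\Lambda|
          +\E_*\,U(\gamma\cap\Lambda)\ \geq\ 0,
\]
where $S(\P_{*,\Lambda})$ is the entropy relative to $\mathrm d\gamma$. Divided
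by $|\Lambda|$, the first and the last term have limits $S_*$ and $E(u,\P_*)$
in $\R\cup\{+\infty\}$, cf.~\cite{GZ93,Geo94}. This defines the specific
relative entropy
\begin{equation}\label{eq:Srel}
   \Srel(\mu,u)=S_*+p(\mu,u)-\mu\rho_*+E(u,\P_*)\ \geq\ 0 .
\end{equation}
By its definition $E(u,\P_*)$ is affine in $u$. If $\P_*$ has a bounded pair
correlation function $\pcf_*(x)=\pcf_*(x,0)$, then
\begin{equation}\label{eq:energy}
   E(u,\P_*)=\frac12\int_{\R^d}u(x)\pcf_*(x)\rmd x
\end{equation}
by monotone convergence, because $|\Lambda\cap(\Lambda+x)|/|\Lambda|$ increases
to one.

Let $\rcp(u)$ be the closest-packing density for the hard core of $u$, with
$\rcp(u)=\infty$ for $u\in\U_0$. It is the supremum of the densities of
periodic point sets whose mutual distances exceed the hard-core radius. The set
$\D=\{u\in\U:\rcp(u)>\rho_*\}$ is convex and contains $\U_0$.

The following theorem comprises Theorems~2.2, 3.1, 4.1--4.3, and Remark~4.4 of
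\cite{FH22}.

\begin{theorem}\label{Thm:main}
Let $\P_*$ be a target with density $\rho_*>0$.
\begin{enumerate}
\item[\rm(a)] The pressure is strictly convex on $\R\times\U$, and
$p(\mu,u)/\mu\to\rcp(u)$ as $\mu\to+\infty$.
\item[\rm(b)] For $u\in\D$ there is exactly one $\mu=\mu_*(u)$ for which some
$(\mu,u)$-Gibbs measure has density $\rho_*$. It is the minimizer of
$\mu\mapsto p(\mu,u)-\mu\rho_*$.
\item[\rm(c)] The relative entropy functional
\[
   \Phi(u)=p(\mu_*(u),u)-\mu_*(u)\rho_*+E(u,\P_*)
\]
is strictly convex on $\{u\in\D:E(u,\P_*)<\infty\}$.
\item[\rm(d)] If $\P_*$ is a $(\bar\mu,u_*)$-Gibbs measure, then
$(\bar\mu,u_*)$ is the only minimizer of $\Srel$ on $\R\times\U$. Moreover,
$u_*\in\D$, and $\Phi(u)>\Phi(u_*)=-S_*$ for all $u\in\D\setminus\{u_*\}$.
\end{enumerate}
\end{theorem}

\section{Strict convexity of the pressure}
\label{Sec:convex}
We start with the inequality for finite Ising models. The couplings may have
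either sign.

\begin{lemma}\label{Lem:Ising}
Let $\zeta$ be a finite set, and let $u_{xy}\in\R\cup\{+\infty\}$ be given for
each pair $\{x,y\}\subset\zeta$. Let $\sigma\in\{\pm1\}^\zeta$ have a law
proportional to $\prod_{\{x,y\}}w_{xy}(\sigma)$, where
$w_{xy}(\sigma)=e^{-u_{xy}}$ if $\sigma_x=\sigma_y$, and $w_{xy}(\sigma)=1$
otherwise. Then, for all $h\in\R^\zeta$,
\[
   \log\E\exp\Bigl(\sum_xh_x\sigma_x\Bigr)
   \ \geq\ \sum_x\exp\Bigl(-\sum_{y\neq x}|u_{xy}|\Bigr)\log\cosh h_x .
\]
\end{lemma}

\begin{proof}
Put $c_{xy}=\min\{1,e^{-u_{xy}}\}$. Given $\sigma$, draw a graph $G$ on $\zeta$
by omitting each edge $xy$ independently with probability
$c_{xy}/w_{xy}(\sigma)\geq e^{-|u_{xy}|}$. Then $x$ belongs to the set $I$ of
isolated vertices with probability at least $\exp(-\sum_{y\neq x}|u_{xy}|)$.
The joint law of $(\sigma,G)$ is proportional to
\[
   \prod_{xy\in G}\bigl(w_{xy}(\sigma)-c_{xy}\bigr)\prod_{xy\notin G}c_{xy}.
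\]
This expression does not involve the spins in $I$, and it is invariant under
$\sigma\mapsto-\sigma$. Given $G$, these spins are therefore independent fair
signs, independent of the symmetric variable $\sum_{x\notin I}h_x\sigma_x$.
Hence
\[
   \E\Bigl[\exp\Bigl(\sum_xh_x\sigma_x\Bigr)\Bigm|G\Bigr]
   \ \geq\ \prod_{x\in I}\cosh h_x .
\]
Take logarithms, average over $G$, and apply Jensen's inequality.
\end{proof}

The next proposition provides the gap of volume order.

\begin{proposition}\label{Prop:gap}
Let $\mu,a\in\R$ and $u\in\U$, and let $v:\R^d\to\R$ be even, measurable, and
zero on $\{u=\infty\}$. Assume that $(a,v)\neq(0,0)$, and put
\[
   X=aN-V,\qquad V(\gamma)=\sum_{\{x,y\}\subset\gamma}v(x-y).
\]
Then there are $c,\delta>0$ such that for all large $\Lambda$ and all $t\in\R$,
\begin{equation}\label{eq:gap}
   \log\bigl(\E_\Lambda e^{tX}\;\E_\Lambda e^{-tX}\bigr)
   \ \geq\ c\,|\Lambda|\log\cosh(\delta t).
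\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma,\gamma'$ be independent samples of $\Q_\Lambda$. Put
$\zeta=\gamma\cup\gamma'$, with $\sigma_x=1$ on $\gamma$ and $\sigma_x=-1$ on
$\gamma'$. The joint density is proportional to
$e^{\mu N(\zeta)-U(\gamma)-U(\gamma')}$, and the measure
$\mathrm d\gamma\rmd\gamma'$ equals $\mathrm d\zeta$ times the counting measure
on the labels. Given $\zeta$, the labels thus have the law in
Lemma~\ref{Lem:Ising} with $u_{xy}=u(x-y)$. Define
\[
   T(x,\zeta)=\sum_{y\in\zeta\setminus\{x\}}|u(x-y)|,\qquad
   h(x,\zeta)=a-\frac12\sum_{y\in\zeta\setminus\{x\}}v(x-y).
\]
A pair $\{x,y\}\subset\zeta$ contributes $v(x-y)(\sigma_x+\sigma_y)/2$ to
$V(\gamma)-V(\gamma')$. Therefore
\[
   X(\gamma)-X(\gamma')=\sum_{x\in\zeta}h(x,\zeta)\,\sigma_x .
\]
The left-hand side of \eqref{eq:gap} is $\log\E\,e^{t(X(\gamma)-X(\gamma'))}$.
By Jensen's inequality and Lemma~\ref{Lem:Ising} it is at least
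\[
   \E\sum_{x\in\zeta}e^{-T(x,\zeta)}\log\cosh\bigl(t\,h(x,\zeta)\bigr)
   \ \geq\ e^\mu\int_\Lambda
   \E\Bigl[e^{-2T(x,\zeta)}\log\cosh\bigl(t\,h(x,\zeta)\bigr)\Bigr]\rmd x .
\]
In the last step we kept only the points of $\gamma$, and used that adding a
point $x$ to $\gamma$ multiplies the density by
$e^{\mu-W(x,\gamma)}\geq e^{\mu-T(x,\zeta)}$. It remains to find
$K,\delta,c'>0$ such that, for large $\Lambda$,
\begin{equation}\label{eq:goal}
   \int_\Lambda\P\bigl(T(x,\zeta)\leq K,\ |h(x,\zeta)|\geq\delta\bigr)\rmd x
   \ \geq\ c'|\Lambda| .
\end{equation}

To this end we empty a ball around $x$ and, if necessary, put one particle
back. If $v\neq0$, choose $\delta>0$ and a bounded set $A$ of positive measure
on which $|v|\geq4\delta$ and $|u|\leq1/\delta$. If $v=0$, take $\delta=|a|$ and
$A=\emptyset$. Fix $R\geq r_0$ with $|y|\leq R-r_0$ on $A$. Let $\Delta$ be the
open ball of radius $R$ around $x$, and put
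\[
   M=M(x,\zeta)=\sum_{y\in\zeta\setminus\Delta}\psi(|y-x|-R).
\]
Suppose that $\Delta\subset\Lambda$, and condition on $\gamma\setminus\Delta$
and $\gamma'\setminus\Delta$. Every point of $\Delta$ has interaction at least
$-M$ with each of these two configurations. By stability, both conditional
partition functions are at most $\exp(|\Delta|e^{\mu+B+M})$. The point $x$ and
the points of $x+A$ have distance at least $r_0$ from $\Delta^c$, so for each of
them the absolute values of the interactions with $\zeta\setminus\Delta$ sum to
at most $M$. With $q=\exp(-2|\Delta|e^{\mu+B+M})$ we conclude:
\begin{itemize}
\item $\zeta\cap\Delta$ is empty with conditional probability at least $q$;
\item $\zeta\cap\Delta$ is a single point of $x+A$ with conditional probability
at least $q\,|A|\,e^{\mu-M}$.
\end{itemize}
In both events $T(x,\zeta)\leq M+1/\delta$. If
$|h(x,\zeta\setminus\Delta)|\geq\delta$, which is always the case for $v=0$,
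then $|h(x,\zeta)|\geq\delta$ in the first event. Otherwise this holds in the
second event, because the extra point changes $h$ by at least $2\delta$. So the
conditional probability of $\{T\leq M+1/\delta,\ |h|\geq\delta\}$ is bounded
below by a positive decreasing function of $M$ that does not depend on $x$ or
$\Lambda$.

Finally, $\E_\Lambda N\leq\log\E_\Lambda e^N\leq\log\Xi_\Lambda(\mu+1,u)\leq
e^{\mu+1+B}|\Lambda|$ by stability. Since $\psi(|y|-R)$ is integrable over
$|y|\geq R$, it follows that $\int_\Lambda\E M\rmd x\leq C|\Lambda|$, and hence
$\int_\Lambda\P(M>4C)\rmd x\leq|\Lambda|/4$. For large $\Lambda$ the points $x$
with $\Delta\not\subset\Lambda$ also have volume at most $|\Lambda|/4$. This
proves \eqref{eq:goal} with $K=4C+1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}\,{\rm(a)}]
The pressure is convex by H\"older's inequality, so it suffices to prove
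\begin{equation}\label{eq:midpoint}
   p(\mu_+,u_+)+p(\mu_-,u_-)>2p(\mu,u)
\end{equation}
for distinct pairs $(\mu_\pm,u_\pm)$ with midpoint $(\mu,u)$. Let
$a=(\mu_+-\mu_-)/2$. Let $v=(u_+-u_-)/2$ outside the hard core
$H=\{u=\infty\}$, and $v=0$ on $H$. Then $u_\pm\leq u\pm v$, so that
\[
   \Xi_\Lambda(\mu_\pm,u_\pm)\ \geq\ \Xi_\Lambda(\mu,u)\,\E_\Lambda e^{\pm X}.
\]
If $(a,v)\neq(0,0)$, then \eqref{eq:midpoint} follows from
Proposition~\ref{Prop:gap} with $t=1$.

Otherwise $\mu_+=\mu_-$, and the two potentials differ only inside $H$. Then one
of them, say $u_-$, equals $u$, while $u_+$ is finite on a part of $H$ of
positive measure. The case just treated applies to $u_+$ and $u_++1_H$. Since
$p$ decreases with the potential,
\[
   2p(\mu,u)\leq2p(\mu,u_++\tfrac121_H)<p(\mu,u_+)+p(\mu,u_++1_H)
   \leq2p(\mu,u_+),
\]
which gives \eqref{eq:midpoint} again.

To determine the growth in $\mu$, take a periodic set of density
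$\rho<\rcp(u)$ whose mutual distances exceed the hard-core radius (zero for
$u\in\U_0$). Surround its points by small balls of equal size, and put one
particle into each ball contained in $\Lambda$. The energy per particle is then
bounded, so these configurations show that $p(\mu,u)\geq\rho(\mu-C)$ with $C$
independent of $\mu$. Conversely, for a hard core, configurations of finite
energy have $N\leq(\rcp(u)+o(1))|\Lambda|$. Hence
$p(\mu,u)\leq p(0,u)+\mu\rcp(u)$ for $\mu\geq0$.
\end{proof}

\section{The relative entropy functional for fixed density}
\label{Sec:rhofixed}
We need the easy half of the Gibbs variational principle, and include the
standard argument.

\begin{lemma}\label{Lem:zero}
If the target $\P_*$ is a $(\mu,u)$-Gibbs measure, then $\Srel(\mu,u)=0$.
\end{lemma}

\begin{proof}
The measure $\P_{*,\Lambda}$ is the mixture of the measures
$\Q_\Lambda(\,\cdot\,|\,\eta)$ over $\eta=\gamma\setminus\Lambda$. Their
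densities with respect to $\Q_\Lambda$ are
$e^{-W(\,\cdot\,,\eta)}\,\Xi_\Lambda/\Xi_\Lambda(\eta)$. By convexity of the
relative entropy,
\[
   \SrelL\leq\log\Xi_\Lambda-\E_*W(\gamma\cap\Lambda,\eta)
             -\E_*\log\Xi_\Lambda(\eta).
\]
Since $u\geq-\psi$, Theorem~\ref{Thm:Ruelle}\,(ii) gives
\[
   -\E_*W(\gamma\cap\Lambda,\eta)\ \leq\ \varepsilon_\Lambda
   :=\xi^2\int_\Lambda\int_{\Lambda^c}\psi(|x-y|)\rmd y\rmd x=o(|\Lambda|).
\]
Let $\Lambda'=[-\ell+r_0,\ell-r_0]^d$. Keeping only the configurations in
$\Lambda'$ and using Jensen's inequality,
\[
   \log\Xi_\Lambda(\eta)\geq\log\Xi_{\Lambda'}-\E_{\Lambda'}W(\,\cdot\,,\eta)
   \geq\log\Xi_{\Lambda'}-\xi\int_{\Lambda'}\sum_{y\in\eta}\psi(|x-y|)\rmd x .
\]
Thus $\E_*\log\Xi_\Lambda(\eta)\geq\log\Xi_{\Lambda'}-\varepsilon_\Lambda$, and
$0\leq\SrelL\leq\log\Xi_\Lambda-\log\Xi_{\Lambda'}+2\varepsilon_\Lambda
=o(|\Lambda|)$.
\end{proof}

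\begin{proof}[Proof of Theorem~\ref{Thm:main}\,{\rm(b)--(d)}]
Let $\P_*$ be a $(\bar\mu,u_*)$-Gibbs measure. By \eqref{eq:Srel} and
Lemma~\ref{Lem:zero}, $S_*$ is finite, and the nonnegative function $\Srel$
vanishes at $(\bar\mu,u_*)$. By (a) it is strictly convex where it is finite, so
a second zero would make it negative at the midpoint. This is the first
assertion of (d).

Taking any $(\mu,u)$-Gibbs measure, of density $\rho$ say, as the target, we
obtain in particular
\begin{equation}\label{eq:tangent}
   p(\mu',u)-p(\mu,u)>(\mu'-\mu)\rho\qquad\text{for }\mu'\neq\mu .
\end{equation}
The difference of the two sides is convex in $\mu'$ and has a strict minimum, so
it grows at least linearly. By (a) this forces $\rho<\rcp(u)$.

For (b) we argue as in \cite{FH22}, where a method of Chayes and
Chayes~\cite{CC84} is adapted. Let $u\in\D$. The strictly convex function
$p(\mu,u)-\mu\rho_*$ tends to $+\infty$ as $\mu\to\pm\infty$, by (a) and because
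$p\geq0$. It therefore has a unique minimizer $\mu_*$. If $\mu\neq\mu_*$ and
$\rho$ is the density of a $(\mu,u)$-Gibbs measure, then \eqref{eq:tangent}
gives
\[
   (\mu_*-\mu)\rho<p(\mu_*,u)-p(\mu,u)<(\mu_*-\mu)\rho_* .
\]
Hence $\rho<\rho_*$ for $\mu<\mu_*$, and $\rho>\rho_*$ for $\mu>\mu_*$.

Now let $\mu\to\mu_*$ from either side. By Theorem~\ref{Thm:Ruelle}\,(ii) all
correlation functions converge weak$^*$ in $L^\infty$ along a subsequence. The
limits are translation invariant and bounded by $\xi^m$. They belong to a point
process, because the local densities are given by uniformly convergent
inclusion--exclusion series in the correlation functions. The equations in
Theorem~\ref{Thm:Ruelle}\,(iii) pass to the limit, since $f$ is integrable,
$e^{-W(x_0,\xx_m)}$ is bounded, and the series converges uniformly. We obtain
two $(\mu_*,u)$-Gibbs measures, one of density at most $\rho_*$ and one of
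density at least $\rho_*$. A convex combination has density $\rho_*$, which
proves (b).

For (c), let $u_1\neq u_2$ belong to $\D$ and have finite specific energy. For
$0<t<1$ put $u=tu_1+(1-t)u_2$ and $\mu=t\mu_*(u_1)+(1-t)\mu_*(u_2)$. By (b) and
(a),
\[
   \Phi(u)\leq p(\mu,u)-\mu\rho_*+E(u,\P_*)<t\,\Phi(u_1)+(1-t)\,\Phi(u_2).
\]

In the situation of (d) we have seen that $\rho_*<\rcp(u_*)$. So $u_*\in\D$, and
$\bar\mu=\mu_*(u_*)$ by (b). Since $\Phi(u)=\Srel(\mu_*(u),u)-S_*$, the second
assertion of (d) follows from the first.
\end{proof}

\begin{remark}
The Henderson theorem of \cite{FHJ19} is an immediate consequence. If two Gibbs
measures have the same density and pair correlation function, then by
\eqref{eq:Srel} and \eqref{eq:energy} the two functions $\Srel$ differ by a
finite constant. They have the same minimizer, so the pair potentials and the
chemical potentials agree. \hfill$\diamond$
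\end{remark}

\section{The Hessian in the gas phase and the IMC iteration}
\label{Sec:gas}
We adopt the assumptions of \cite[Section~5]{FH22}. Fix $u_0\in\U$ with majorant
$\psi_0$. Let $\V\subset L^1\cap L^\infty$ be the Banach space of even functions
with norm $\sup_x|v(x)|/\psi_0(|x|)$, and let $\B\subset u_0+\V$ be an open ball
around $u_0$. Let $B$ and $c_0$ be such that $U\geq-BN$ and
$\|e^{-u}-1\|_{L^1}\leq c_0$ for all $u\in\B$. The \emph{gas phase} is the range
$\mu\leq\mu_0$, where $\mu_0$ is fixed with $c_0e^{\mu_0+2B+1}<1$. There the
Gibbs measure is unique~\cite{Ruel70}, and we write $\rho(\mu,u)$ and
$\pcf(\mu,u)$ for its density and pair correlation function. The pairing of
$L^2(\R^d)$ is denoted by $\scalp{\cdot,\cdot}$.

\begin{theorem}\label{Thm:gas}
Assume that $0<\rho_*<\rho(\mu_0,u)$ for all $u\in\B$, and that
$E(\,\cdot\,,\P_*)$ is bounded on $\B$. Then $\Phi$ and the Henderson operator
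$F:\B\to L^\infty$, $F(u)=\pcf(\mu_*(u),u)$, are smooth. For $v,w\in\V$,
\begin{align}
   \Phi'(u)v&=E(v,\P_*)-\tfrac12\scalp{v,F(u)},\label{eq:grad}\\
   \Phi''(u)(v,w)&=-\tfrac12\scalp{v,F'(u)w}
   =-\frac{(\partial_u\rho\,v)(\partial_u\rho\,w)}{\partial_\mu\rho}
    -\tfrac12\scalp{v,\partial_u\pcf\,w},\label{eq:hess}
\end{align}
where the partial derivatives are evaluated at $(\mu_*(u),u)$. Moreover,
\begin{equation}\label{eq:L2}
   0\leq\Phi''(u)(v,v)\leq C\,\|v\|_{L^2}^2 ,
\end{equation}
and the first inequality is strict unless $v=0$ almost everywhere outside the
hard core. In particular, $\Phi''(u)$ extends to a bounded symmetric positive
semidefinite form on $L^2(\R^d)$, and $F'(u)$ to a bounded selfadjoint negative
semidefinite operator.
\end{theorem}

The only additional input is the Mayer expansion, see
\cite[Section~4.4]{Ruel69} and, for complex potentials,
\cite[Theorem~2.1, Proposition~6.1]{PU09}.

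\begin{theoremold}\label{Thm:Mayer}
Let $\mu$ and $u$ be complex, with $\operatorname{Re}U\geq-BN$ and
$\|f\|_{L^1}e^{\operatorname{Re}\mu+2B+1}<1$, where $f=e^{-u}-1$. Let
$\phi^{(n)}$ be the sum of $\prod_{ij\in G}f(x_i-x_j)$ over the connected graphs
$G$ on $\{1,\dots,n\}$. Then
\[
   \log\Xi_\Lambda=\sum_{n\geq1}\frac{e^{n\mu}}{n!}\int_{\Lambda^n}\phi^{(n)},
   \qquad
   |\phi^{(n)}|\leq e^{2Bn}\sum_{G\text{ tree}}\ \prod_{ij\in G}|f(x_i-x_j)| .
\]
For real parameters the cluster (truncated correlation) functions of
$\Q_\Lambda$ are
\[
   \omega^{(m)}_\Lambda(\xx_m)=\sum_{n\geq m}\frac{e^{n\mu}}{(n-m)!}
   \int_{\Lambda^{n-m}}\phi^{(n)}(\xx_n)\rmd x_{m+1}\cdots\mathrm dx_n ,
\]
and those of the Gibbs measure are obtained by replacing $\Lambda$ with $\R^d$.
\end{theoremold}

\begin{proof}[Proof of Theorem~\ref{Thm:gas}]
There are $n^{n-2}$ trees. With $x_1$ fixed, the integral of each tree over the
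other variables is at most $\|f\|_{L^1}^{n-1}$. With $x_1$ and $x_2$ fixed it is
at most $\|f\|_{L^\infty}\|f\|_{L^1}^{n-2}$, as one sees by removing an edge on
the path from $1$ to $2$. Since $n^{n-2}/(n-m)!\leq n^{m-2}e^n$, the series
above converge uniformly. Writing $\rho_\Lambda=\omega^{(1)}_\Lambda$, we have,
uniformly in $\Lambda$ and $x_1,x_2\in\Lambda$,
\begin{equation}\label{eq:cluster}
   \rho_\Lambda(x_1)+\int_\Lambda|\omega^{(2)}_\Lambda|\rmd x_2\leq C,\qquad
   \int_{\Lambda^{m-2}}|\omega^{(m)}_\Lambda|\rmd x_3\cdots\mathrm dx_m\leq C
   \quad(m=2,3,4).
\end{equation}
Also, $\rho_\Lambda(x)-\rho\to0$ as the distance from $x$ to $\Lambda^c$ tends
to infinity.

The hypotheses of Theorem~\ref{Thm:Mayer} persist under small complex
perturbations of $\mu$ and of $u$ in $\V$, and $f\in L^1\cap L^\infty$ depends
holomorphically on the perturbation. Hence $p$, $\rho$, and $\pcf\in L^\infty$
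are analytic in $(\mu,u)$. By Vitali's theorem the derivatives of
$|\Lambda|^{-1}\log\Xi_\Lambda$ along lines converge to those of $p$. The second
derivative of $p$ in the direction $(a,v)$ is therefore
\[
   Q(a,v)=\lim\,|\Lambda|^{-1}\Var_\Lambda(aN-V).
\]
Divide \eqref{eq:gap} by $|\Lambda|$, and let first $\ell\to\infty$ and then
$t\to0$. This shows that $Q(a,v)>0$, unless $a=0$ and $v=0$ outside the hard
core.

With the $(\mu,u)$-Gibbs measure as the target, $\Srel$ is minimal at
$(\mu,u)$. By \eqref{eq:Srel} and \eqref{eq:energy} this means that
\[
   \partial_\mu p=\rho,\qquad \partial_up\,v=-\tfrac12\scalp{v,\pcf}.
\]
In particular, $\partial_\mu\rho=Q(1,0)>0$ and
$\partial_u\rho\,v=-\frac12\scalp{v,\partial_\mu\pcf}$. By
Section~\ref{Sec:rhofixed} our assumption on $\rho_*$ gives $\B\subset\D$ and
$\mu_*(u)<\mu_0$. By the implicit function theorem $\mu_*$ is smooth, with
$\mu_*'=-\partial_u\rho/\partial_\mu\rho$. The affine term $E(\,\cdot\,,\P_*)$
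is bounded on $\B$, hence smooth, and the chain rule yields \eqref{eq:grad} and
\eqref{eq:hess}. Minimizing a quadratic polynomial in $a$, we can rewrite
\eqref{eq:hess} as
\[
   \Phi''(u)(v,v)=\min_{a\in\R}Q(a,v).
\]
This proves the lower bound in \eqref{eq:L2} and its strictness.

For the upper bound we choose $a=\rho\int v$, which amounts to Hoeffding's
centering of a pair statistic~\cite{Hoef48}. We may set $v(0)=0$. Extend
$\rho_\Lambda$ by zero, and let
$\nu=\sum_{x\in\gamma}\delta_x-\rho_\Lambda\rmd x$. Then, up to a constant,
\[
   V-aN=\frac Y2+\sum_{x\in\gamma}g(x),\qquad
   Y=\iint v(x-y)\,\nu(\mathrm dx)\,\nu(\mathrm dy),\qquad
   g=v*\rho_\Lambda-a .
\]
The function $g$ is bounded and tends to zero far from the boundary of
$\Lambda$. By \eqref{eq:cluster} the sum over $\gamma$ thus has variance at most
$C\|g\|^2_{L^2(\Lambda)}=o(|\Lambda|)$.

For $m\geq2$ the cumulant measure $\kappa_m$ of $\nu$ is a sum over the
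partitions of $\{1,\dots,m\}$. A partition into $k$ blocks contributes
$\omega^{(k)}_\Lambda$, carried by the set on which the variables in each block
coincide. Since $\nu$ is centered,
\[
   \Var_\Lambda Y=\int v(x_1-x_2)\,v(x_3-x_4)\,
   \bigl[\,2\kappa_2(\mathrm dx_1\mathrm dx_3)\,
           \kappa_2(\mathrm dx_2\mathrm dx_4)
         +\kappa_4(\mathrm d\xx_4)\bigr].
\]
Pass to total variations. By $2|st|\leq s^2+t^2$ and symmetry, the integrand may
then be replaced by $v(x_1-x_2)^2$. By \eqref{eq:cluster}, integration over
$x_3$ and $x_4$ leaves a measure on $\Lambda^2$ which has a bounded density off
the diagonal, and on the diagonal the integrand is zero. Hence
$\Var_\Lambda Y\leq C|\Lambda|\,\|v\|_{L^2}^2$, which completes the proof of
\eqref{eq:L2}.

Finally, $\V$ is dense in the even functions of $L^2(\R^d)$, and $F'(u)w$ is
even. The extensions therefore follow from \eqref{eq:hess} and \eqref{eq:L2};
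on odd functions we set them to zero.
\end{proof}

If $\P_*$ has a bounded pair correlation function, then by \eqref{eq:grad} and
\eqref{eq:hess} the Newton equation $\Phi''(u)(\,\cdot\,,w)=-\Phi'(u)$ for the
update $w\in\V$ reads
\[
   F'(u)\,w=\pcf_*-F(u).
\]
This is the IMC iteration in the thermodynamic limit,
cf.~\cite[Section~6]{FH22}.

\begin{remark}
The strict inequality in \eqref{eq:L2} shows that $F'(u)$ is injective on $\V$,
up to changes of the potential inside a hard core. This was left open in
\cite{FH22}. It is closely related to the variance bounds of \cite{FH26}, and we
claim no priority for it. \hfill$\diamond$
\end{remark}

\end{document}
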